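\documentclass[11pt]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RNat}{\operatorname{RNat}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\bound}{\operatorname{bound}}
\newcommand{\cobound}{\operatorname{cobound}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}[1]{\Omega\langle #1\rangle_{\cl}}
\newcommand{\sA}{\mathsf{A}}
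\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sI}{\mathsf{I}}

\title[A short proof of the G\"oppl--Weiss theorem]{A short proof of the G\"oppl--Weiss theorem on maps between operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"oppl and Weiss showed that the derived space of maps between two $1$-reduced operads is the limit of a tower whose $n$-th layer is determined by the diagrams
\[ \bound_nP\to P(n)\to\cobound_nP \]
of the source and the target. We give a short proof, which consists in mapping one cube of Kan extensions of the source into the target. It needs no cell induction and no general excision theorem. The same argument allows the target to have any number of colours.
\end{abstract}

\maketitle

\section{Introduction}

An operad describes an algebraic structure by listing its operations of each arity and the rules for composing them. The notion goes back to May \cite{May} and to Boardman and Vogt \cite{BV}. In homotopy theory two operads $P$ and $Q$ are compared through the derived mapping space $\RHom(P,Q)$. For the operads of little disks this space enters the study of embeddings and diffeomorphisms \cite{BW,KK1}. One would like to build a map $P\to Q$ one arity at a time, and a theorem of G\"oppl and Weiss \cite{GW} says what has to be done at each step. The purpose of this note is to give a short proof of that theorem.

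The theorem is formulated for dendroidal Segal spaces \cite{MW,CM}, which are presheaves on a category of trees and serve as models for operads. They are assumed to be $1$-reduced. For the nerve of an operad $P$ with one colour, this means that $P(0)$ and $P(1)$ are contractible. It is then enough to consider closed trees. Let $U_n$ denote restriction to the closed trees whose vertices have at most $n$ inputs. The space $\RHom(X,Y)$ is the homotopy limit of the tower
\[ \cdots\to\RHom(U_3X,U_3Y)\to\RHom(U_2X,U_2Y)\to\RHom(U_1X,U_1Y); \]
see Lemma~\ref{lem-conv}. The left and right Kan extensions of $U_{n-1}X$, evaluated at the closed $n$-corolla $\cc_n$, are the outer terms of a diagram of $\Sigma_n$-spaces
\[ J_nX=\big(\bound_nX\to X(\cc_n)\to\cobound_nX\big). \]
We write $\partial J_nX$ for the composite arrow.

\begin{thmo}[G\"oppl--Weiss] \emph{(= Theorem~\ref{thm-main}.)}
For $1$-reduced dendroidal Segal spaces $X$, $Y$ and every $n\ge1$, the square
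\[
\begin{tikzcd}
\RHom(U_nX,U_nY)\ar[r]\ar[d] & \RNat(J_nX,J_nY)\ar[d]\\
\RHom(U_{n-1}X,U_{n-1}Y)\ar[r] & \RNat(\partial J_nX,\partial J_nY)
\end{tikzcd}
\]
is homotopy cartesian.
\end{thmo}

Here is the idea. Let $L$ denote left Kan extension from the trees of the previous stage, and $K$ left Kan extension from the single tree $\cc_n$. The theorem says that the square
\[
\begin{tikzcd}
KLX\ar[r]\ar[d] & KX\ar[d]\\
LX\ar[r] & X
\end{tikzcd}
\]
behaves like a pushout when we extend a given map $U_{n-1}X\to U_{n-1}Y$. What happens on the trees of the previous stage is irrelevant, since the map is already given there. Of the remaining trees, $Y$ sees only the subdivisions of $\cc_n$ (Lemma~\ref{lem-target}). On those the square is a pushout, because its vertical maps are equivalences (Lemmas~\ref{lem-source} and~\ref{lem-corolla}). Applying $L\to\id$ to the square gives a cube which turns this reasoning into a proof.

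The proof in \cite{GW} passes through two intermediate categories of trees. It verifies the Segal condition for a right Kan extension, computes a left Kan extension by two changes of index category, and ends with a general excision theorem, proved by induction over free CW-functors. Here the first step is replaced by the transitivity of Kan extensions, the second by one adjunction, and the third by the cube.

We know of no other proof in the literature; the theorem is quoted in \cite[\S7]{KK1} and \cite[\S3]{Wi}. Some of its ingredients have since been obtained in greater generality. Dubey and Liu \cite{DL} prove that both Kan extensions preserve Segal objects, and Krannich and Kupers \cite{KK2} prove this independently for the right one. The Reedy extension theorem of Haine, Ramzi and Steinebrunner \cite[Thm.~5.12]{HRS} is a general result of the same kind as the excision theorem. We use none of these results, and no lemma of \cite{GW}.

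\medskip
\emph{Attribution.} The theorem, the role of subdivided corollas and the use of the subtree spanned by a morphism are due to G\"oppl and Weiss. Lemmas~\ref{lem-target} and~\ref{lem-source} are variants of their Lemmas~3.1.19 and~3.1.20, and Lemma~\ref{lem-fill} is the observation in their Remark~3.1.22. The cube is a form of the cell attachment familiar from Reedy categories \cite{RV}. Reading a Segal condition as a Kan extension is standard \cite{CH}, and bounds on the total arity of a tree are used for related purposes in \cite[App.~C]{He}. Our contribution is the short proofs of the two lemmas and the direct passage from them to the theorem.

\section{Trees and presheaves}

This section fixes notation and lists the general facts that we use.

\subsection{Closed trees}

\begin{defi}
A \emph{closed tree} is a finite poset with a least element, the \emph{root}, in which the elements below any given one form a chain. Its elements are called \emph{edges} and its maximal elements \emph{tips}. The immediate successors of an edge are its \emph{inputs}. Two edges are \emph{independent} if they are incomparable. A \emph{morphism} is a map which preserves the relation $\le$ and independence.
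\end{defi}

The resulting category $\Omega_{\cl}$ is the full subcategory of the dendroidal category $\Omega$ on the trees without leaves; see \cite[\S2.2]{DL}. Let $\Om n$ be its full subcategory on the trees in which every edge has at most $n$ inputs. The closed corolla $\cc_n$ has a root $0$ with inputs $1,\dots,n$ and no other edges. Note that in any tree
\begin{equation}\label{eq-indep}
\text{if $x,y$ are independent and $y\le z$, then $x,z$ are independent.}
\end{equation}
In particular a tree has at least as many tips as any of its edges has inputs.

A \emph{subtree} of $T$ is a subset which has a least element and contains every edge lying between two of its members. Subtrees of objects of $\Om n$ belong to $\Om n$. For an edge $e$, the subtree consisting of $e$ and its inputs is denoted by $T_e$. The smallest subtree containing the image of a morphism $f\colon S\to T$ is
\[ \hull(f)=\{\,t\in T : f(\mathrm{root})\le t\le f(s)\text{ for some }s\in S\,\}. \]
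The map $f$ sends the tips of $S$ bijectively to the tips of $\hull(f)$.

\subsection{Presheaves}\label{subsec-pre}

We work with $\infty$-categories of presheaves of spaces. So all limits, colimits and fibres are homotopy ones, and $\Map$ stands for the derived mapping spaces written $\RHom$ and $\RNat$ above \cite[\S4.2.4]{Lu}. Spaces with an action of $\Sigma_n$ are presheaves on the group $\Sigma_n$. We use three standard facts.

\smallskip
\emph{Kan extensions} \cite[\S4.3.2]{Lu}. Let $\sD$ be a full subcategory of a small category $\sC$. Restricting a presheaf $Z$ to $\sD$ and extending it back gives maps $L_\sD Z\to Z\to R_\sD Z$ which are equivalences on $\sD$. Here
\[ (L_\sD Z)(T)=\colim_{(T\to S)\,\in\, T/\sD}Z(S),\qquad
   (R_\sD Z)(T)=\lim_{(S\to T)\,\in\,\sD/T}Z(S), \]
and restriction to $\sD$ gives equivalences
\begin{equation}\label{eq-adj}
\Map(L_\sD Z,Y)\simeq\Map(Z|_\sD,Y|_\sD)\simeq\Map(Z,R_\sD Y).
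\end{equation}
We say that $Y$ is \emph{extended from} $\sD$ if $Y\to R_\sD Y$ is an equivalence. In that case $\Map(-,Y)$ inverts the maps which are equivalences on $\sD$. Since right Kan extensions compose, such a $Y$ is also extended from every full subcategory containing $\sD$.

\smallskip
\emph{Cofinality} \cite[Thm.~4.1.3.1]{Lu}. Pulling a presheaf back along a functor which has a right adjoint does not change its colimit. Pulling it back along a functor which has a left adjoint does not change its limit.

\smallskip
\emph{Cubes} \cite[\S1]{Go}. Regard a cube of spaces as a map of squares $\sigma\to\tau$. If $\sigma$ and $\tau$ are pushouts, the cube is cocartesian. If the cube is cartesian and $\tau$ is a pullback, then $\sigma$ is a pullback.

\subsection{Dendroidal Segal spaces}

A \emph{dendroidal Segal space} is a presheaf $X$ on $\Omega$ whose value on each tree is the limit of its values on the corollas and edges of that tree. It is \emph{$1$-reduced} if its values on the trivial tree and on the corollas with no input and with one input are contractible. Its value on a tree is then the product of its values on the corollas, and does not change when leaves are closed off. Hence for every closed tree $T$
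\begin{equation}\label{eq-segal}
X(T)\xrightarrow{\ \simeq\ }\prod_{e\in T\text{ not a tip}}X(T_e),
\qquad\text{and}\qquad X(\cc_1)\simeq * .
\end{equation}
From now on we restrict $X$ to $\Omega_{\cl}$ and use only \eqref{eq-segal}.

\section{The tower and its layers}

\subsection{Statement of the theorem}

Let $U_n$ denote restriction to $\Om n$.

\begin{lem}\label{lem-conv}
For all presheaves $X$ and $Y$ on $\Omega_{\cl}$, restriction gives an equivalence $\Map(X,Y)\simeq\lim_n\Map(U_nX,U_nY)$.
\end{lem}

\begin{proof}
Every tree lies in $\Om n$ for large $n$, so $X\simeq\colim_nL_{\Om n}X$. Now apply \eqref{eq-adj}.
\end{proof}

Fix $n\ge1$. From here on presheaves are defined on $\Om n$, and we write $X$ for $U_nX$. Put
\[ c=\cc_n,\qquad \sA=\Om{n-1},\qquad L=L_\sA,\qquad R=R_\sA . \]

\begin{defi}[{\cite[Def.~3.1.12]{GW}}]
The \emph{boundary} and \emph{coboundary} of $X$ are the $\Sigma_n$-spaces
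\[ \bound_nX=\colim_{c/\sA}X=(LX)(c),\qquad \cobound_nX=\lim_{\sA/c}X=(RX)(c). \]
The diagram $J_nX$ is the value at $c$ of $LX\to X\to RX$. For a diagram $D=(D_0\to D_1\to D_2)$ we write $\partial D$ for the composite $D_0\to D_2$.
\end{defi}

The composite $LX\to RX$ corresponds under \eqref{eq-adj} to the identity of $X|_\sA$. So it is a functor of $X|_\sA$, and so is $\partial J_nX$. This defines the lower map in the following square.

\begin{thm}[{\cite[Thm.~3.1.14]{GW}}]\label{thm-main}
If $X$ and $Y$ are the restrictions to $\Om n$ of $1$-reduced dendroidal Segal spaces, then
\[
\begin{tikzcd}
\Map(X,Y)\ar[r]\ar[d] & \Map(J_nX,J_nY)\ar[d]\\
\Map(X|_\sA,Y|_\sA)\ar[r] & \Map(\partial J_nX,\partial J_nY)
\end{tikzcd}
\]
is a pullback square.
\end{thm}

\begin{rema}
Allowing trees with leaves would not change the left-hand column. Closing off leaves, $T\mapsto\overline T$, is left adjoint to the inclusion of the closed trees, and $X(\overline T)\simeq X(T)$. So each truncation of $X$ is the left Kan extension of its closed part, and \eqref{eq-adj} applies.
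\end{rema}

For $n=1$ the values of $Y$ are contractible by \eqref{eq-segal}, and so are the spaces $\bound_1Y=Y(\cc_0)$ and $\cobound_1Y=Y(\cc_0)^2$. All four corners of the square are then contractible. \emph{We assume $n\ge2$ from now on.}

\subsection{Trees with at most $n$ tips}

Let $\sB\subset\Om n$ be the full subcategory on the trees with at most $n$ tips.

\begin{lem}\label{lem-target}
The presheaf $Y$ is extended from $\sB$.
\end{lem}

\begin{proof}
Fix $T\in\Om n$ and regard $Y$ as a presheaf on the poset $\Sub(T)$ of subtrees of $T$. Let $\Cor(T)$ be the poset of those subtrees which consist of an edge and a nonempty set of its inputs. The members of $\Cor(T)$ contained in a subtree $S$ form a disjoint union of posets with greatest elements $S_e$, one for each edge $e$ of $S$ which is not a tip of $S$. So \eqref{eq-segal} says that $Y|_{\Sub(T)}$ is extended from $\Cor(T)$.

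It is therefore also extended from the larger poset $\Sub_\sB(T)$ of subtrees with at most $n$ tips. The inclusion $\Sub_\sB(T)\to\sB/T$ has the left adjoint $f\mapsto\hull(f)$. Hence
\[ Y(T)\simeq\lim_{\Sub_\sB(T)}Y\simeq\lim_{\sB/T}Y=(R_\sB Y)(T).\qedhere \]
\end{proof}

An \emph{extended corolla} is an object $E$ of $\sB$ which is not in $\sA$. It has an edge with $n$ inputs and exactly one tip at or above each of them. So it consists of a chain, the \emph{stem}, with $n$ chains, the \emph{branches}, on top of it. We number the branches and let $j\colon c\to E$ be the inclusion of the top edge of the stem and the bottom edges of the branches.

\begin{lem}\label{lem-source}
For every extended corolla $E$, the map $j$ induces equivalences $X(E)\to X(c)$ and $(LX)(E)\to(LX)(c)$.
\end{lem}

\begin{proof}
Let $a\colon c\to S$ be a morphism with $\hull(a)=S$. Thus $a(0)$ is the root of $S$ and $a(1),\dots,a(n)$ are its tips. Glue $S$ and $E$ along $c$, so that the stem continues below $a(0)$ and the $i$-th branch continues above $a(i)$. Call the resulting tree $S\cup_cE$. In the picture each dot is an edge, and the black dots are the edges of $c$.
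\[
\begin{tikzpicture}[scale=.7]
\draw (0,0)--(-.4,.6)--(-.8,1.2) (-.4,.6)--(0,1.2) (0,0)--(.8,1.2);
\draw (4,-.6)--(4,0)--(3.2,1.2)--(3.2,1.8) (4,0)--(4,1.2) (4,0)--(4.8,1.2)--(4.8,1.8);
\draw (8,-.6)--(8,0)--(7.6,.6)--(7.2,1.2)--(7.2,1.8) (7.6,.6)--(8,1.2) (8,0)--(8.8,1.2)--(8.8,1.8);
\foreach \x in {0,4,8}{
  \fill (\x,0) circle (.09);
  \fill (\x-.8,1.2) circle (.09);
  \fill (\x,1.2) circle (.09);
  \fill (\x+.8,1.2) circle (.09);}
\foreach \x/\y in {-.4/.6,4/-.6,3.2/1.8,4.8/1.8,8/-.6,7.6/.6,7.2/1.8,8.8/1.8}{
  \draw[fill=white] (\x,\y) circle (.09);}
\node at (0,-1.3) {$S$};
\node at (4,-1.3) {$E$};
\node at (8,-1.3) {$S\cup_cE$};
\end{tikzpicture}
\]
Compared with $S$, the product \eqref{eq-segal} for $S\cup_cE$ has only additional factors $X(\cc_1)$. So $X(S\cup_cE)\to X(S)$ is an equivalence. The case $S=c$ is the first claim.

The tree $S\cup_cE$ is a pushout in $\Omega_{\cl}$. Indeed, consider a map out of it which is a morphism on $S$ and on $E$. A comparison between an edge of $S$ and a new edge passes through some $a(i)$, so it is preserved. An edge of $S$ which is independent of a new edge on the $i$-th branch is independent of $a(i)$, so by \eqref{eq-indep} independence is preserved too.

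Let $\sI\subset c/\sA$ be the full subcategory on the morphisms $a\colon c\to S$ with $\hull(a)=S$. For these $S\cup_cE$ lies in $\sA$, because $n\ge2$. The functor
\[ \sI\to E/\sA,\qquad S\mapsto S\cup_cE, \]
has the right adjoint $f\mapsto\hull(fj)$. For, given $f\colon E\to T$, a morphism $S\cup_cE\to T$ under $E$ is the same as a morphism $S\to T$ under $c$, and any such morphism lands in $\hull(fj)$.

Applying $LX$ to the pushout squares gives a commutative square
\[
\begin{tikzcd}
\colim_{S\in\sI}X(S\cup_cE)\ar[r]\ar[d] & (LX)(E)\ar[d]\\
\colim_{S\in\sI}X(S)\ar[r] & (LX)(c).
\end{tikzcd}
\]
The upper map is an equivalence by cofinality, and the lower map is its special case $E=c$. We saw that the left map is a colimit of equivalences. So the right map is an equivalence.
\end{proof}

\section{A cube of Kan extensions}

\subsection{Extension from the corolla}

Let $K$ be the functor $L_\sD$ for the full subcategory $\sD$ on the single object $c$.

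\begin{lem}\label{lem-corolla}
Let $E$ be an extended corolla and $Z$ any presheaf.
\begin{enumerate}
\item[(i)] If $j$ induces an equivalence $Z(E)\to Z(c)$, then $(KZ)(E)\to Z(E)$ is an equivalence.
\item[(ii)] The space $(LKZ)(E)$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A morphism $E\to c$ sends the tips of $E$ to independent edges, hence bijectively to the tips of $c$. An edge of the stem lies below two tips, so it goes to the root. An edge of a branch is independent of some tip, so it does not go to the root, and therefore goes where the tip of its branch goes. Conversely every bijection of tips extends to a morphism in this way. Thus $\Sigma_n$ is the full endomorphism monoid of $c$, and it acts freely and transitively on the morphisms $E\to c$. So $(KZ)(E)\to Z(E)$ is identified with the map $Z(c)\to Z(E)$ induced by the morphism $s\colon E\to c$ with $sj=\id$. This map is a section of $Z(E)\to Z(c)$.

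(ii) By the formulas for $L$ and $K$, it suffices to show that if there are morphisms $E\to S\to c$, then $S\notin\sA$. Let $x_1,\dots,x_n\in S$ be the images of the tips of $E$. They are pairwise independent. An edge $y$ below two of them goes to the root of $c$. So $y$ is comparable with every $x_i$, and hence below every $x_i$. Consequently the greatest common lower bound of $x_1,\dots,x_n$ has a different input below each $x_i$. It therefore has $n$ inputs.
\end{proof}

By the proof of (i), the category $\sD$ is the group $\Sigma_n$. So \eqref{eq-adj} reads
\begin{equation}\label{eq-K}
\Map(KZ,Y)\simeq\Map_{\Sigma_n}(Z(c),Y(c)).
\end{equation}

\subsection{Spaces of lifts}

Fix a point $f\in\Map(X|_\sA,Y|_\sA)$. By \eqref{eq-adj} it corresponds to a map $X\to RY$. For a presheaf $Z$ over $X$, let $\Gamma(Z)$ be the space of lifts of $Z\to X\to RY$ to $Y$. This is the fibre of $\Map(Z,Y)\to\Map(Z,RY)$. The functor $\Gamma$ has three properties.
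\begin{enumerate}
\item[(a)] It takes colimits of presheaves over $X$ to limits.
\item[(b)] Every space $\Gamma(LZ)$ is contractible. This follows from \eqref{eq-adj}, since $Y\to RY$ is an equivalence on $\sA$.
\item[(c)] It inverts the maps which are equivalences on $\sA$ and on $\sB$. This holds because $RY$ is extended from $\sA$ and $Y$ is extended from $\sB$ (Lemma~\ref{lem-target}).
\end{enumerate}

\begin{prop}\label{prop-cube}
The functor $\Gamma$ takes the square
\[
\sigma=\ \begin{tikzcd}
KLX\ar[r]\ar[d] & KX\ar[d]\\
LX\ar[r] & X
\end{tikzcd}
\]
to a pullback square.
\end{prop}

\begin{proof}
Consider the cube $L\sigma\to\sigma$. At a tree in $\sA$ it is an equivalence of squares, so it is cocartesian there.

Any other tree in $\sB$ is an extended corolla $E$. The vertical maps of $\sigma(E)$ are equivalences by Lemmas~\ref{lem-source} and~\ref{lem-corolla}(i). The horizontal maps of $(L\sigma)(E)$ are equivalences as well: the upper one is $\emptyset\to\emptyset$ by Lemma~\ref{lem-corolla}(ii), and the lower one comes from the equivalence $LLX\to LX$. Both squares are thus pushouts, and the cube is cocartesian at $E$.

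So the map to $X$ from the colimit of the other seven vertices is an equivalence on $\sA$ and on $\sB$. By (a) and (c) the cube $\Gamma(\sigma)\to\Gamma(L\sigma)$ is cartesian. By (b) the square $\Gamma(L\sigma)$ consists of contractible spaces. Hence $\Gamma(\sigma)$ is a pullback.
\end{proof}

It remains to translate this into the language of three-term diagrams.

\begin{lem}\label{lem-fill}
Let $D=(D_0\to D_1\to D_2)$ and $D'=(D'_0\to D'_1\to D'_2)$ be diagrams in an $\infty$-category. Fix a map $\partial D\to\partial D'$, and use it to regard $D_0$ and $D_1$ as objects over $D'_2$. The fibre of $\Map(D,D')\to\Map(\partial D,\partial D')$ over this map is the fibre of
\[ \Map_{/D'_2}(D_1,D'_1)\to\Map_{/D'_2}(D_0,D'_1) \]
over the composite $D_0\to D'_0\to D'_1$. This identification is natural for functors of $\infty$-categories.
\end{lem}

\begin{proof}
By the end formula \cite[Prop.~5.1]{GHN}, $\Map(D,D')$ is the limit of the spaces $M_{pq}=\Map(D_p,D'_q)$, $0\le p\le q\le2$, under pre- and postcomposition. Cover the index poset by two parts, one omitting $11$ and the other omitting $00$ and $22$. The limit over the first is $M_{00}\times_{M_{02}}M_{22}=\Map(\partial D,\partial D')$, and the limit over the second is $M_{11}$. We obtain a pullback square
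\[
\begin{tikzcd}
\Map(D,D')\ar[r]\ar[d] & M_{11}\ar[d]\\
\Map(\partial D,\partial D')\ar[r] & M_{01}\times_{M_{02}}M_{12}.
\end{tikzcd}
\]
The fibres of its right-hand map are the spaces in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\widetilde JX$ be the diagram of presheaves $LX\to X\to RX$. The square of the theorem is the outer rectangle of
\[
\begin{tikzcd}[column sep=small]
\Map(X,Y)\ar[r]\ar[d] & \Map(\widetilde JX,\widetilde JY)\ar[r]\ar[d] & \Map(J_nX,J_nY)\ar[d]\\
\Map(X|_\sA,Y|_\sA)\ar[r] & \Map(\partial\widetilde JX,\partial\widetilde JY)\ar[r] & \Map(\partial J_nX,\partial J_nY),
\end{tikzcd}
\]
where the second pair of horizontal maps is evaluation at $c$. Let $F_1\to F_2\to F_3$ be the vertical fibres over an arbitrary point $f$ and its images. By Lemma~\ref{lem-fill} and \eqref{eq-K},
\[ F_2\simeq\operatorname{fib}\big(\Gamma(X)\to\Gamma(LX)\big),\qquad
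   F_3\simeq\operatorname{fib}\big(\Gamma(KX)\to\Gamma(KLX)\big), \]
and $F_2\to F_3$ is the map of fibres in the square $\Gamma(\sigma)$. It is an equivalence by Proposition~\ref{prop-cube}. The composite $F_1\to F_2\to\Gamma(X)$ is the equivalence induced by $\Map(X|_\sA,Y|_\sA)\simeq\Map(X,RY)$, and $F_2\to\Gamma(X)$ is an equivalence by (b). So $F_1\to F_2$ is an equivalence too.
\end{proof}

\section{A further consequence}

\subsection{Operads with many colours}

The hypothesis on $Y$ entered only through Lemma~\ref{lem-target}, and the hypothesis on $X$ only through Lemma~\ref{lem-source}. Both can be relaxed. Call a presheaf $Y$ on $\Om n$ \emph{Segal} if each $Y(S)$ is the limit of $Y$ over the poset of subtrees of the form $\{e\}$ or $S_e$. This is the Segal condition for unital operads with any number of colours \cite[\S3]{DL}. Let $\sE$ be the full subcategory on the extended corollas.

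\begin{thm}
Let $n\ge2$ and let $Y$ be a Segal presheaf on $\Om n$.
\begin{enumerate}
\item[(i)] The square of Theorem~\ref{thm-main} is a pullback whenever $X$ satisfies \eqref{eq-segal}.
\item[(ii)] It is a pullback for every presheaf $X$ if $J_n$ is replaced by the functor $X\mapsto(LX\to X\to RX)|_\sE$.
\end{enumerate}
\end{thm}

\begin{proof}
In the proof of Lemma~\ref{lem-target}, add the one-edge subtrees to $\Cor(T)$. For a subtree $S$, the inclusion of the subtrees $\{e\}$ and $S_e$ into the members of $\Cor(T)$ contained in $S$ has a left adjoint. It fixes the one-edge subtrees and sends any other member with root $e$ to $S_e$. So $Y|_{\Sub(T)}$ is again extended from $\Cor(T)$, and Lemma~\ref{lem-target} holds for $Y$. This gives (i).

For (ii), take $K=L_\sE$. Then $(KZ)(E)\to Z(E)$ is an equivalence for all $Z$ and all $E\in\sE$, so Lemma~\ref{lem-source} is not needed. Lemma~\ref{lem-corolla}(ii) still holds, because every extended corolla maps to $c$. The rest of the proof is unchanged, with restriction to $\sE$ in place of evaluation at $c$.
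\end{proof}

\end{document}
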